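\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Random Jumps at an Analytic Rate]{The Principal Eigenvalue of Brownian Motion with Random Jumps at an Arbitrary Real-Analytic Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian motion in a bounded domain $D\subset\R^d$ is killed at the boundary and jumps, at rate $\gamma V$, to a point with law $\mu$. Its survival probability decays at an exponential rate $\lambda_0(\gamma)$, the principal Dirichlet eigenvalue of the non-local operator
$$
-\frac12\Delta u+\gamma V\Big(u-\int_Du\,d\mu\Big).
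$$
Arcusin and Pinsky found the asymptotics of $\lambda_0(\gamma)$ as $\gamma\to\infty$ for strictly positive $V$, and asked what happens when $V$ vanishes. We treat every real-analytic $V\ge0$, in every dimension, with no condition on its zero set. If $V\not\equiv0$, the density of $\mu$ and $\partial D$ are real analytic, then
$$
\lambda_0(\gamma)\sim c\,\gamma^\theta(\log\gamma)^k,\qquad c>0,\quad\theta\in\mathbb Q,\quad k\in\mathbb Z .
$$
The exponents are read off from one length and two volumes. The exit position and the exit time multiplied by $\lambda_0(\gamma)$ converge in law. The theorem extends to a class of subanalytic data that allows corners, and it is false for $C^\infty$ rates. For positive densities we determine exactly which analytic rates give growth faster than $\gamma^{1/2}$, and we compute explicit constants for interior zeros.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

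Let $D\subset\R^d$, $d\ge1$, be a bounded domain, let $V\ge0$ be a bounded function, and let $\mu(dx)=\rho(x)dx$ be a probability measure on $D$. For $\gamma>0$, let $X(t)$ be the process which moves as a Brownian motion, is sent at rate $\gamma V(X(t))$ to an independent point with law $\mu$, and is stopped at the time $\tau_D$ at which it reaches $\partial D$. In physics this is known as diffusion with space-dependent resetting \cite{EMS}. We write $P^\gamma_x,E^\gamma_x$ when the process starts at $x$, and $P^\gamma_\mu,E^\gamma_\mu$ when it starts with law $\mu$. Its generator is $-L_{\gamma,\mu}$, where
$$
L_{\gamma,\mu}u=-\frac12\Delta u+\gamma V\Big(u-\int_Du\,d\mu\Big),\qquad u|_{\partial D}=0 .
$$
The principal eigenvalue of this operator is
\begin{equation}\label{def}
\lambda_0(\gamma)=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}P^\gamma_x(\tau_D>t),
\end{equation}
and we use \eqref{def} as the definition of $\lambda_0(\gamma)$.

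The behavior of $\lambda_0(\gamma)$ as $\gamma\to\infty$ was studied by Pinsky \cite{P09} for constant $V$, and by Arcusin and Pinsky \cite{AP} for $V>0$ on $\bar D$. For smooth data they proved that
\begin{equation}\label{AP}
\lim_{\gamma\to\infty}\gamma^{-\frac12}\lambda_0(\gamma)=\frac{\Theta}{\int_DV^{-1}d\mu},
\qquad\text{where}\quad\Theta=\int_{\partial D}\frac{\rho}{\sqrt{2V}}\,d\sigma
\end{equation}
and $\sigma$ is surface measure. They also treated densities that vanish to a given order along $\partial D$. In \cite{P11} these results were extended to elliptic diffusions, and the limiting law of $X(\tau_D)$ was found. Both \cite{AP} and \cite{P11} stress that the positivity of $V$ is essential. They ask for the order of $\lambda_0(\gamma)$ when $V$ vanishes on the boundary, and in particular whether it is larger or smaller than $\gamma^{1/2}$. Ben-Ari \cite{BA} answered this for an interval with uniform $\mu$. If $V$ is positive inside and $\alpha$ is the larger of its orders of vanishing at the endpoints, then $\lambda_0(\gamma)$ lies between two constant multiples of $\gamma^{(\alpha\wedge1+1)/(\alpha+2)}$, with an extra factor $1/\log\gamma$ when $\alpha=1$.

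In this paper we allow an arbitrary analytic zero set. A zero of $V$ acts in three ways. It traps the particle, it lengthens the mean time between jumps, and, if it lies on $\partial D$, it makes escape easier. The zero set may be singular, it may be tangent to $\partial D$, and the order of vanishing may change along it. Then there is no single length scale and no single model operator to which the problem reduces. We show that $\lambda_0(\gamma)$ nevertheless always has exact asymptotics of one simple form.

Our hypotheses are weaker than analyticity. We denote open balls by $B(x,s)$, and we regard $V$ and $\rho$ as extended to bounded, nonnegative, compactly supported Borel functions on $\R^d$. The extensions have no effect on the process.

\medskip
\noindent\textbf{(H1)} There is a $c_0>0$ such that $|B(z,s)\setminus D|\ge c_0s^d$ for all $z\notin D$ and $s>0$.

\smallskip
\noindent\textbf{(H2)} There is a $C_0$ such that $f=V$ and $f=\rho$ satisfy
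\begin{equation}\label{H2}
0<\sup_{B(x,2s)}f\le C_0s^{-d}\int_{B(x,s)}f\,dy,\qquad x\in\bar D,\ 0<s\le1 .
\end{equation}

\noindent\textbf{(H3)} $D$, $V$ and $\rho$ are globally subanalytic.
\medskip

All three hold if $\partial D$ is real analytic and $V,\rho$ are real analytic near $\bar D$, nonnegative on $D$ and not identically zero there (see Lemma \ref{adm}). They also allow polyhedra, all other subanalytic Lipschitz domains, and positive rational powers of analytic functions or of the distance to the boundary of such a domain.

Two rates compete. Let $\kappa(\gamma)$ be the lowest Dirichlet eigenvalue of $-\frac12\Delta+\gamma V$ in $D$. It is the decay rate of the probability that the particle has neither jumped nor exited. Let
$$
\Lambda(\gamma)=1/E^\gamma_\mu\tau_D
$$
be the mean exit rate. We call a function of $\gamma$ \emph{power-logarithmic} if it is asymptotic, as $\gamma\to\infty$, to $c\gamma^\theta(\log\gamma)^k$ for some $c>0$, $\theta\in\mathbb Q$ and $k\in\mathbb Z$.

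\begin{theorem}\label{main}
Assume \emph{(H1)--(H3)}.

\noindent i. There exist $c>0$, $\theta\in\mathbb Q$ and $k\in\mathbb Z$ such that
\begin{equation}\label{plog}
\lim_{\gamma\to\infty}\frac{\lambda_0(\gamma)}{\gamma^\theta(\log\gamma)^k}=c .
\end{equation}

\noindent ii. The function $\Lambda$ is power-logarithmic, and $\kappa$ is asymptotic to a positive multiple of a rational power of $\gamma$. Exactly one of the following holds, where the laws are taken under $P^\gamma_\mu$.
\begin{itemize}
\item[(a)] $\Lambda/\kappa\to0$. Then $\lambda_0\sim\Lambda$, and $\lambda_0\tau_D$ converges in law to an exponential variable of mean one.
\item[(b)] $\Lambda/\kappa$ has a limit in $(0,\infty)$. Then $\lambda_0/\kappa$ has a limit in $(0,1]$, and $\lambda_0\tau_D$ converges in law.
\item[(c)] $\Lambda/\kappa\to\infty$. Then $\lambda_0\sim\kappa$, and $\lambda_0\tau_D\to0$ in probability.
\end{itemize}

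\noindent iii. The law of $X(\tau_D)$ under $P^\gamma_\mu$ converges weakly as $\gamma\to\infty$.
\end{theorem}

\begin{remark}
In section 5 we show that polynomial rates in a ball produce every rational $\theta\in(\frac12,\frac23)$ and every positive integer $k$. We also give a $C^\infty$ rate which satisfies (H2) and for which \eqref{plog} fails. The theorem does not give $c$ in closed form. By Theorem \ref{explicit} below, already for an isolated zero $c$ can be the ground state energy of an anharmonic oscillator, or the root of an equation involving its resolvent.
\end{remark}

The exponents can be found without solving any differential equation. For $x\in\bar D$, let $\delta(x)=\dist(x,\partial D)$ and define
\begin{gather*}
M(x,s)=\sup_{B(x,s)}V,\qquad \ell(x)=\sup\{s>0:\gamma s^2M(x,s)\le1\},\\
r(x)=\min(\ell(x),\delta(x)).
\end{gather*}
Roughly, $\ell(x)$ is the distance that the particle travels from $x$ before it jumps. Put
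$$
R=\max_{\bar D}r,\qquad I=\int_Dr^2d\mu,\qquad\Gamma=\{x\in D:\delta(x)\le\ell(x)\}.
$$
These depend on $\gamma$. We write $f\asymp g$ if $f/g$ lies between two positive constants for large $\gamma$. The next result needs no analyticity.

\begin{proposition}\label{order}
Assume \emph{(H1)} and \emph{(H2)}. Then $\kappa\asymp R^{-2}$, $\Lambda\asymp\mu(\Gamma)/I$, and
\begin{equation}\label{ord}
\lambda_0(\gamma)\asymp\min\Big(\frac1{R^2},\frac{\mu(\Gamma)}I\Big).
\end{equation}
\end{proposition}

Thus $\theta$ and $k$ are the exponents of the right hand side of \eqref{ord}. On an interval, \eqref{ord} gives the theorem of \cite{BA}.

Our second theorem decides which analytic rates beat $\gamma^{1/2}$, and it gives the form that \eqref{AP} takes when $V$ has interior zeros.

\begin{theorem}\label{explicit}
Let $\partial D$ be real analytic. Let $V$ and $\rho$ be real analytic near $\bar D$, with $V\ge0$, $V\not\equiv0$ and $\rho>0$ on $\bar D$. Let $Z$ be the zero set of $V$ in $\bar D$, and let $m\ge0$ be the largest order of vanishing of $V$ at a point of $\bar D$.

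\noindent i. One has $\gamma^{-1/2}\lambda_0(\gamma)\to\infty$ if and only if $m=1$ and $\int_{\partial D}V^{-1/2}d\sigma=\infty$. In all cases $\lambda_0(\gamma)=O(\gamma^{2/3}/\log\gamma)$. This order is attained if and only if $m=1$ and $V$ vanishes on a whole component of $\partial D$.

\noindent ii. If $V>0$ on $\partial D$, then, with the conventions $1/\infty=0$ and $\min\emptyset=\infty$,
\begin{equation}\label{corrected}
\lim_{\gamma\to\infty}\gamma^{-\frac12}\lambda_0(\gamma)=\min\Big(\frac{\Theta}{\int_DV^{-1}d\mu},\ \min_{z\in Z}\frac12\tr\sqrt{\nabla^2V(z)}\Big).
\end{equation}

\noindent iii. Suppose that $Z=\{z\}\subset D$ and $V(z+y)=P(y)+O(|y|^{m+1})$, where $P$ is homogeneous of degree $m$ and positive off the origin. Let $\kappa_P$ be the lowest eigenvalue of $H_P=-\frac12\Delta+P$ on $\R^d$, and let $w(s)=\int_{\R^d}(H_P-s)^{-1}1\,dy$ for $0\le s<\kappa_P$. Then
$$
\lambda_0(\gamma)\sim
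\begin{cases}
\dfrac{\Theta}{\rho(z)w(0)}\,\gamma^{\frac{d+2}{m+2}-\frac12},&\text{if } 2d<m+2;\\[3mm]
\dfrac{\Theta\sqrt{\det\nabla^2V(z)}}{\pi\rho(z)}\,\dfrac{\gamma^{1/2}}{\log\gamma},&\text{if } d=m=2;\\[3mm]
s_0\,\gamma^{\frac2{m+2}},&\text{if } 2d=m+2,\ m>2;\\[1mm]
\kappa_P\,\gamma^{\frac2{m+2}},&\text{if } 2d>m+2,\ m>2,
\end{cases}
$$
where $s_0$ is the unique root in $(0,\kappa_P)$ of $\rho(z)sw(s)=\Theta$. The remaining case, $m=2$ and $d\ge3$, is covered by \eqref{corrected}.
\end{theorem}

\begin{remark}
Formula \eqref{AP} can fail even though its right hand side is finite and positive. Take $V=a|x|^2+|x|^4$ in the unit ball of $\R^5$. As $a\downarrow0$, the first term in the minimum \eqref{corrected} has a positive limit, while the second equals $5\sqrt{a/2}$.
\end{remark}

The proof of Theorem \ref{main} starts from the scalar equation for $\lambda_0$ in \cite[Lemma 1]{AP}, in the renewal form used in \cite{BA}. We do not try to find the limits of the Wiener integrals in that equation. Instead, we rescale each of them at its own local length and replace it by an integral over finitely many Brownian increments. The main point is that, for a given relative error, the number of increments does not depend on $\gamma$. The resulting integrands are subanalytic, so the integration theorem of Comte, Lion and Rolin \cite{CLR} and Cluckers and Miller \cite{CM} applies.

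Several ingredients come from elsewhere. The length $\ell$ and the estimate $\kappa\asymp R^{-2}$ are versions of the critical radius and the uncertainty principle of Fefferman and Phong \cite{F} and Shen \cite{Sh}. The trace in \eqref{corrected} is the familiar one from Melin's inequality \cite{Me} and the harmonic approximation \cite{Si}. Subanalytic geometry was used by Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} to obtain power-logarithmic Weyl laws for analytic sub-Riemannian Laplacians. See also \cite{BL} for algebraic integrals in spectral asymptotics, and \cite{BJT} for another use of \cite{CM} to prove that a limit exists.

Section 2 contains estimates that are uniform in $\gamma$ and ends with the proof of Proposition \ref{order}. Theorems \ref{main} and \ref{explicit} are proved in sections 3 and 4. Section 5 contains the examples and an open problem.

\section{Preliminary Results and Proof of Proposition \ref{order}}

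We first check that analytic functions satisfy our hypotheses.

\begin{lemma}\label{adm}
Let $f$ be $C^\infty$ near $\bar D$, with no zero of infinite order in $\bar D$. Let $K$ be a finite union of closed balls which forms a small neighborhood of $\bar D$. Then $|f|1_K$ satisfies \eqref{H2}. This applies if $f$ is real analytic near $\bar D$ and $f\not\equiv0$ on $D$, and then $|f|1_K$ is globally subanalytic.
\end{lemma}

\begin{proof}
By compactness there is an $m$ such that $\sum_{|\beta|\le m}|\partial^\beta f|\ge c>0$ on $\bar D$. For $x\in\bar D$ and small $s$, the Taylor polynomial of degree $m$ of $\xi\mapsto f(x+s\xi)$ has a coefficient of size at least $cs^m$, and the remainder is $O(s^{m+1})$ on $B(0,2)$. The norms of $L^\infty(B(0,2))$ and $L^1(B(0,1))$ are equivalent on polynomials of degree $m$. This gives \eqref{H2} for all $s$ below some threshold, and \eqref{H2} follows for the remaining $s\le1$ by enlarging $C_0$. An analytic function with a zero of infinite order in $\bar D$ vanishes on $D$, because $D$ is connected. The restriction of an analytic function to a compact semialgebraic set is globally subanalytic.
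\end{proof}

For the rest of this section we assume (H1) and (H2). The letters $c,C$ denote positive constants that may depend on $D,V,\rho$ and on their subscripts, but not on $\gamma$. We always take $\gamma$ large.

By (H2) there is a $\nu>0$ such that, for $x\in\bar D$, $s>0$ and $K\ge1$,
\begin{equation}\label{doub}
M(x,Ks)\le CK^\nu M(x,s),\qquad\int_{B(x,Ks)}\rho\,dy\le CK^\nu\int_{B(x,s)}\rho\,dy .
\end{equation}
(For radii at least one, both quantities are bounded above and below.) In particular $M(x,s)\ge cs^\nu$ for $s\le1$, so $\max_{\bar D}\ell\to0$ as $\gamma\to\infty$. Since $M(x,\cdot)$ is nondecreasing and left continuous, $s\le\ell(x)$ if and only if $\gamma s^2M(x,s)\le1$. The inclusion $B(y,s-|x-y|)\subset B(x,s)$ shows that the positive function $\ell$ is $1$-Lipschitz. So is $r$, which we extend by zero outside $D$.

Let $Y_t$ be a Brownian motion, with probabilities $P_x$, expectations $E_x$ and transition density $p_t$. Let $\tau$ be its exit time from $D$, and let $A_t=\gamma\int_0^tV(Y_s)ds$. Let $T$ be the time at which $X$ first jumps or exits. Define
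\begin{align*}
S_t(x)&=P^\gamma_x(T>t)=E_x(e^{-A_t};\tau>t),\\
u_\lambda(x)&=E^\gamma_x(e^{\lambda T};T=\tau_D)=E_xe^{\lambda\tau-A_\tau},
\end{align*}
and
$$
U(\lambda)=\int_Du_\lambda\,d\mu,\qquad W(\lambda)=\int_D\int_0^\infty e^{\lambda t}S_t\,dt\,d\mu .
$$

The following bound is known; see \cite[Chapter 3]{Sz}. We include the proof because it matters that the constant depends only on $d$.

\begin{lemma}\label{semigroup}
Let $O\subset\R^d$ be open and let $q\ge0$ be locally bounded. Let $\kappa$ be the bottom of the Dirichlet spectrum of $H=-\frac12\Delta+q$ in $O$. Then
$$
e^{-\kappa t}\le\sup_{x\in O}(e^{-tH}1)(x)\le C_d(1+\kappa t)^{d/2}e^{-\kappa t}.
$$
\end{lemma}

\begin{proof}
The $L^2$ norm of a symmetric positive kernel is at most its $L^\infty$ operator norm, which gives the lower bound. For the upper bound we may assume that $\kappa t>1$. Put $s=1/\kappa$ and $a=2t\sqrt\kappa$, and split the function $1$ according to $B(x,a)$ and its complement. By the Cauchy--Schwarz inequality,
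$$
(e^{-tH}1)(x)\le\|p_s\|_2\,e^{-\kappa(t-s)}|B(x,a)|^{1/2}+P_0(|Y_t|\ge a).
$$
The first term is $C_d(\kappa t)^{d/2}e^{-\kappa t}$. The second is at most $2^{d/2}e^{-a^2/4t}=2^{d/2}e^{-\kappa t}$.
\end{proof}

We apply this with $O=D$ and $q=\gamma V$. For $0\le\lambda\le s\kappa$ with $s<1$, it gives
\begin{equation}\label{g}
E^\gamma_xe^{\lambda T}-1\le\lambda\int_0^\infty e^{\lambda t}\sup_DS_t\,dt\le g(s),
\end{equation}
where $g(s)=C_ds\int_0^\infty(1+b)^{d/2}e^{-(1-s)b}db$. Note that $g(s)\to0$ as $s\to0$.

\begin{lemma}\label{renewal}
One has $\lambda_0\le\kappa$ and $\Lambda=U(0)/W(0)$. The function $\lambda W(\lambda)-U(\lambda)$ is convex on $[0,\kappa)$. At a point $\lambda$ where it is nonnegative, $\lambda_0\le\lambda$. At a point where it is negative, $\lambda_0\ge\lambda$ and
\begin{equation}\label{mgf}
E^\gamma_\mu e^{\lambda\tau_D}=\frac{U(\lambda)}{U(\lambda)-\lambda W(\lambda)}.
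\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_D\ge T$, Lemma \ref{semigroup} gives $\lambda_0\le\kappa$. Under $P^\gamma_\mu$ the path consists of independent rounds, each distributed as the path up to time $T$, and it stops with the first round that ends in an exit. A round has mean length $W(0)$ and ends in an exit with probability $U(0)>0$. Wald's identity gives $E^\gamma_\mu\tau_D=W(0)/U(0)$.

Since $E^\gamma_\mu e^{\lambda T}=1+\lambda W(\lambda)$, we have
$$
F(\lambda):=E^\gamma_\mu(e^{\lambda T};T<\tau_D)=1+\lambda W(\lambda)-U(\lambda),
$$
and $F$ is convex. Summing over the number of jumps gives $E^\gamma_\mu e^{\lambda\tau_D}=U(\lambda)\sum_{j\ge0}F(\lambda)^j$. If $F(\lambda)\ge1$ this is infinite, so $\lambda\ge\lambda_0$. If $F(\lambda)<1$ we obtain \eqref{mgf}. In that case $E^\gamma_xe^{\lambda\tau_D}\le E^\gamma_xe^{\lambda T}\,E^\gamma_\mu e^{\lambda\tau_D}$ is bounded in $x$ by \eqref{g}, so $\lambda\le\lambda_0$.
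\end{proof}

\begin{lemma}\label{kill}
One has $\kappa\asymp R^{-2}$. If $x\in D$ and $r\le h$ on $B(x,a)$, then
\begin{equation}\label{local}
S_t(x)\le Ce^{-ca^2/t}+Ce^{-ct/h^2}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $S_{r(y)^2}(y)\le1-c$ for all $y\in D$. If $r(y)=\delta(y)$, then (H1), applied at a nearest boundary point, gives $P_y(Y_{r(y)^2}\notin D)\ge c$. If $r(y)=\ell(y)=\ell$, let $\zeta=\gamma\int_0^{\ell^2}(V1_{B(y,\ell)})(Y_s)ds$. Then $0\le\zeta\le1$. Using the times $s\in[\ell^2/2,\ell^2]$ and then (H2), we get
$$
E_y\zeta\ge c\gamma\ell^{2-d}\int_{B(y,\ell)}V\,dx\ge c\gamma\ell^2M(y,2\ell)\ge c .
$$
Hence $S_{\ell^2}(y)\le E_ye^{-\zeta}\le1-\frac12E_y\zeta$, and the claim follows.

The path leaves $B(x,a)$ by time $t$ with probability at most $Ce^{-ca^2/t}$. On the complementary event we apply the claim and the Markov property at the multiples of $h^2$. This proves \eqref{local}.

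The claim and Lemma \ref{semigroup} also give $e^{-\kappa R^2}\le1-c$. On the other hand, $D$ contains a ball of radius $R$ on which $\gamma V\le R^{-2}$, so $\kappa\le CR^{-2}$.
\end{proof}

We now identify the sets which carry almost all of the integrals $W$ and $U$. For integers $n\ge1$, let
\begin{align*}
G_n&=\{(x,t)\in D\times(0,\infty):r(y)>\sqrt t/n\ \text{for some}\ y\in B(x,n\sqrt t)\},\\
\Gamma_n&=\{x\in D:\delta(x)\le n\ell(x)\}.
\end{align*}
These sets increase to $D\times(0,\infty)$ and to $D$, and $\Gamma_1=\Gamma$. For every $L\ge1$,
\begin{equation}\label{bounded}
\begin{aligned}
&t\le n^2R^2,&&\gamma tM(x,L\sqrt t)\le C_{n,L},&&\text{for }(x,t)\in G_n;\\
&\delta(x)\le nR,&&\gamma\delta(x)^2M(x,L\delta(x))\le C_{n,L},&&\text{for }x\in\Gamma_n .
\end{aligned}
\end{equation}
Indeed, if $y$ is as in the definition of $G_n$, then $t<n^2\ell(y)^2$ and $B(x,L\sqrt t)\subset B(y,n(n+L)\ell(y))$. The first line now follows from \eqref{doub}, and the second is similar.

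\begin{lemma}\label{loc}
With $\beta=2/(\nu+2)$, the following hold for all $n\ge1$.

\noindent i. $S_t(x)\le Ce^{-cn^2}$ off $G_n$, and $(\mu\otimes dt)(G_n)\le Cn^CI$.

\noindent ii. $u_0(x)\le Ce^{-cn^\beta}$ off $\Gamma_n$, and $\mu(\Gamma_n)\le Cn^C\mu(\Gamma)$.

\noindent iii. $W(0)\asymp I$ and $U(0)\asymp\mu(\Gamma)$.
\end{lemma}

\begin{proof}
We use the following covering fact. Let $N,O\subset D$ be Borel sets and let $K\ge1$. Suppose that each point of $N$ lies in a ball $B(y,Ks)$ with $B(y,s)\subset O$. Then
\begin{equation}\label{cover}
\mu(N)\le CK^\nu\mu(O).
\end{equation}
To see this, use Vitali's lemma to select disjoint balls $B(y_i,Ks_i)$ whose fivefold enlargements cover $N$, and apply \eqref{doub} to the disjoint balls $B(y_i,s_i)\subset O$.

\noindent\emph{i.} The first bound is \eqref{local} with $a=n\sqrt t$ and $h=\sqrt t/n$. For the second, fix $t$ and put $s=\sqrt t/2n$. If $(x,t)\in G_n$ and $y$ is as in the definition, then $B(y,s)\subset\{r>s\}$ and $x\in B(y,2n^2s)$. By \eqref{cover}, the section of $G_n$ at $t$ has measure at most $Cn^{2\nu}\mu(4n^2r^2>t)$. Now integrate in $t$.

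\noindent\emph{ii.} Let $x\notin\Gamma_n$ and write $\delta=\delta(x)$. Since $\delta/n>\ell(x)$, we have $\gamma\delta^2M(x,\delta)>n^2$. For $y\in B(x,\delta)$ and $h\le\delta$, \eqref{doub} gives
$$
\gamma h^2M(y,h)\ge c(h/\delta)^{\nu+2}\gamma\delta^2M(y,2\delta)\ge c(h/\delta)^{\nu+2}n^2 .
$$
We may assume that $n$ is large. It follows that $\ell\le h$ on $B(x,\delta)$, where $h=Cn^{-\beta}\delta$. The first bound now follows from $u_0(x)\le P_x(\tau\le t)+S_t(x)$ and \eqref{local}, with $a=\delta$ and $t=h\delta$.

Next let $x\in\Gamma_n\setminus\Gamma$. On the segment from $x$ to a nearest boundary point there is, by continuity, a point $y$ with $\ell(y)=3\delta(y)$. On $B(y,\delta(y))$ we have $\delta\le2\delta(y)\le\ell$, so this ball lies in $\Gamma$. Moreover $B(y,2\ell(y))\subset B(x,7\delta(x))\subset B(x,7n\ell(x))$, so
$$
1<4\gamma\ell(y)^2M(y,2\ell(y))\le Cn^\nu\ell(y)^2/\ell(x)^2 .
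$$
Hence $|x-y|<n\ell(x)\le Cn^{1+\nu/2}\delta(y)$, and \eqref{cover} gives the second bound.

\noindent\emph{iii.} The upper bounds follow by summing (i) over the sets $G_{n+1}\setminus G_n$ and (ii) over the sets $\Gamma_{n+1}\setminus\Gamma_n$. Paths which stay in $B(x,r(x))$ show that $S_t(x)\ge c$ for $t\le r(x)^2$. Thus $W(0)\ge cI$. Finally let $x\in\Gamma$ and $\delta=\delta(x)$. By (H1), with probability at least $c$ the path stays in $B(x,3\delta)$ until time $\delta^2$ and is outside $D$ at that time. On this event $A_\tau\le C$, by \eqref{bounded}. Thus $u_0\ge c$ on $\Gamma$.
\end{proof}

\begin{lemma}\label{lam}
Fix $s\in(0,1)$. There are numbers $\eta(s)$ and $\omega_n=\omega_n(s)$, independent of $\gamma$, such that for $0\le\lambda\le s\kappa$,
\begin{gather}
1\le\frac{W(\lambda)}{W(0)}\le1+\eta(s),\qquad1\le\frac{U(\lambda)}{U(0)}\le1+\eta(s),\label{compare}\\
\iint_{G_n^c}e^{\lambda t}S_t\,dt\,d\mu\le\omega_nW(0),\qquad\int_{D\setminus\Gamma_n}u_\lambda\,d\mu\le\omega_nU(0).\label{tails}
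\end{gather}
Moreover, $\eta(s)\to0$ as $s\to0$, and $\omega_n\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $\alpha=(1-s)/2$ and $p=1/(1-\alpha)$, so that $ps<1$. Applying Lemma \ref{semigroup} to the factor $S_t^{1-\alpha}$ gives $e^{\lambda t}S_t\le C_sS_t^\alpha$. H\"older's inequality, the inequality $(a-1)^p\le a^p-1$ for $a\ge1$, and \eqref{g} give
$$
0\le u_\lambda-u_0=E^\gamma_x(e^{\lambda T}-1;T=\tau_D)\le g(ps)^{1/p}u_0^\alpha .
$$
Summing the bounds of Lemma \ref{loc} over $G_{j+1}\setminus G_j$ and $\Gamma_{j+1}\setminus\Gamma_j$ for $j\ge n$, we obtain \eqref{tails}. The same summation gives $\int u_0^\alpha d\mu\le C_sU(0)$, with $C_s$ bounded for $s\le\frac12$. This proves \eqref{compare} for $U$. For $W$, the Markov property gives $S_{a+b}\le S_a\sup_DS_b$, so by \eqref{g},
$$
W(\lambda)-W(0)=\lambda\int_D\int_0^\infty\!\!\int_0^\infty e^{\lambda b}S_{a+b}\,da\,db\,d\mu\le g(s)W(0).\qedhere
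$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
The estimates for $\kappa$ and $\Lambda$ follow from Lemmas \ref{renewal}--\ref{loc}. By \eqref{compare}, for $\lambda\le\kappa/2$ the ratio $\lambda W(\lambda)/U(\lambda)$ lies between $\lambda/(C\Lambda)$ and $C\lambda/\Lambda$. Lemma \ref{renewal} therefore gives $\lambda_0\ge\min(\kappa/2,\Lambda/C)$. It also gives $\lambda_0\le C\Lambda$ if $C\Lambda\le\kappa/2$, and $\lambda_0\le\kappa$ always. Hence $\lambda_0\asymp\min(\kappa,\Lambda)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on, ``subanalytic'' means globally subanalytic, that is, definable in the real field with restricted analytic functions. A function on a subanalytic set is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. We use three known facts.

\smallskip
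\noindent\textbf{(F1)} \cite{D86,DM96} Subanalytic sets and functions are stable under algebraic operations, rational powers, composition, and definitions by inequalities and quantifiers over real variables. The exponential of a bounded subanalytic function is subanalytic. A subanalytic function of $\gamma$ is given, for large $\gamma$, by a convergent Puiseux series $\sum_{j\ge j_0}a_j\gamma^{-j/N}$.

\smallskip
\noindent\textbf{(F2)} \cite[Theorem 1.3]{CM} If $f(y,\xi)$ is constructible on $\mathcal Y\times\R^N$ and is integrable in $\xi$ for every $y\in\mathcal Y$, then $\int f(y,\xi)d\xi$ is constructible on $\mathcal Y$.

\smallskip
\noindent\textbf{(F3)} \cite{DM94} The structure generated by the subanalytic sets and the exponential function is o-minimal. In particular, if $f(\gamma,x)$ is bounded and constructible, then $\sup_xf(\gamma,x)$ is eventually monotone in $\gamma$, and so it converges as $\gamma\to\infty$.
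\smallskip

By (H3) and (F1), the functions $\delta,M,\ell,r,R$ and the sets $G_n,\Gamma_n$ are subanalytic, jointly in $\gamma$ and their other variables.

\begin{lemma}\label{closure}
Let $f(\gamma)>0$. Suppose that for each $\epsilon>0$ there is a constructible $f_\epsilon$ with $|f_\epsilon-f|\le\epsilon f$ for large $\gamma$. Then $f$ is power-logarithmic.
\end{lemma}

\begin{proof}
By (F1), for large $\gamma$ the function $f_\epsilon$ is a polynomial in $\log\gamma$ whose coefficients are convergent Puiseux series. Its nonzero terms have pairwise different orders of growth. So $f_\epsilon$ is power-logarithmic for $\epsilon<1$. The exponents $\theta,k$ do not depend on $\epsilon$, because $f_\epsilon\asymp f$. The upper and lower limits of $f/(\gamma^\theta(\log\gamma)^k)$ are positive and finite, and their ratio is at most $(1+\epsilon)/(1-\epsilon)$. Let $\epsilon\to0$.
\end{proof}

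To produce such approximations we need a time discretization that is uniform over domains and potentials. Consider a family of pairs $(O,q)$ with the following properties. Each $O$ is a bounded open set which contains $0$ and satisfies (H1) with the constant $c_0$. Each $q$ is a nonnegative Borel function on $\R^d$, and the functions $q$ are uniformly bounded on every ball. When we work with such a pair, $Y$ starts at $0$, $\tau$ is its exit time from $O$, and $A_t=\int_0^tq(Y_s)ds$. For $h$ the reciprocal of a positive integer, let
$$
\tau^h=\min\{jh:j\ge1,\ Y_{jh}\notin O\}\ge\tau,\qquad A^h_t=h\sum_{1\le j\le t/h}q(Y_{jh}).
$$

\begin{lemma}\label{disc}
The following limits are uniform over the family.

\noindent i. If $\dist(0,\partial O)\le1$ for all pairs, then $P_0(\tau>b)\to0$ as $b\to\infty$.

\noindent ii. $\tau^h-\tau\to0$ in probability as $h\to0$.

\noindent iii. $P_0(\tau\le1<\tau^h)\to0$ as $h\to0$.

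\noindent iv. For each $b$, $\sup_{t\le b}|A^h_t-A_t|\to0$ in probability as $h\to0$.
\end{lemma}

\begin{proof}
Let $z\notin O$. By (H1), $P_y(Y_s\notin O)\ge c$ whenever $|y-z|^2\le s$. Now suppose that $|y-z|^2\le t_1$ and $t_{i+1}\ge(K+1)t_i$ for all $i$. Since $E_y|Y_{t_i}-z|^2\le(d+1)t_i$, the event $|Y_{t_i}-z|^2>t_{i+1}-t_i$ has probability at most $(d+1)/K$. By the Markov property,
\begin{equation}\label{tries}
P_y(Y_{t_i}\in O\ \text{for all}\ i\le N)\le(1-c)^{N-1}+N(d+1)/K .
\end{equation}
We can make this as small as we like by choosing first $N$ and then $K$.

Part (i) follows by taking $y=0$ and $t_i=(K+1)^i$. For (ii), apply the strong Markov property at $\tau$, with $y=z=Y_\tau$. Let $t_i$ be the least number not smaller than $(2K+2)^ih$ for which $\tau+t_i$ is a multiple of $h$. Then $t_i\le2(2K+2)^ih$, so \eqref{tries} applies. It bounds the probability that $\tau^h-\tau>2(2K+2)^Nh$.

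For (iii), in view of (ii) it suffices to show that $P_0(1-\eta<\tau\le1)\to0$ uniformly as $\eta\to0$. Let $k_t=p^O_t(0,\cdot)$ be the Dirichlet heat kernel of $O$. For $\eta\le\frac14$, the spectral theorem gives $\|k_{1-\eta}-k_1\|_2\le4\eta\|k_{1/2}\|_2\le C_d\eta$. Hence, for every $L$,
$$
P_0(1-\eta<\tau\le1)=\int_O(k_{1-\eta}-k_1)dy\le C_d\eta L^{d/2}+P_0(|Y_1|\ge L),
$$
which is enough.

For (iv), we discard the event that $Y$ leaves a large ball before time $b$. We may then assume that $q\le K$ everywhere. For $Nh\le b$ we have $A_{Nh}-A^h_{Nh}=\sum_{j\le N}\zeta_j$, where
$$
\zeta_j=\int_{(j-1)h}^{jh}\big(q(Y_s)-q(Y_{jh})\big)ds,\qquad|\zeta_j|\le Kh .
$$
Since $\|\partial_sp_s\|_1\le d/s$, for $j\ge i+2$ the conditional expectation of $\zeta_j$ given the path up to time $ih$ is at most $dKh/(j-i-1)$ in absolute value. Therefore
$$
E_0(A_{Nh}-A^h_{Nh})^2\le C_dK^2bh\log(2+b/h)\to0 .
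$$
Both processes are nondecreasing and $A$ is $K$-Lipschitz. So the supremum over $t\le b$ is controlled, to any given accuracy, by a fixed finite number of times.
\end{proof}

For $x\in D$ and $a>0$, the \emph{pair at $x$ with length $a$} is
$$
O=(D-x)/a,\qquad q(\xi)=\gamma a^2V(x+a\xi).
$$
Condition (H1) is invariant under this scaling. Fix $n$ and let $\gamma$ range over all large values. By \eqref{bounded}, Lemma \ref{disc} applies to the pairs at $x$ with length $\sqrt t$, where $(x,t)\in G_n$. It also applies to the pairs at $x$ with length $\delta(x)$, where $x\in\Gamma_n$.

\begin{lemma}\label{approx}
Fix $n\ge1$, $\epsilon>0$ and $s\in(0,1)$.

\noindent i. There is a constructible function $S^\sharp(\gamma,x,t)$ such that $|S_t(x)-S^\sharp|\le\epsilon$ for all large $\gamma$ and all $(x,t)\in G_n$.

\noindent ii. Let $\lambda=\lambda(\gamma)$ be subanalytic, with $0\le\lambda\le s\kappa$. There is a constructible function $u^\sharp(\gamma,x)$ such that $|u_\lambda(x)-u^\sharp|\le\epsilon$ for all large $\gamma$ and all $x\in\Gamma_n$.
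\end{lemma}

\begin{proof}
\emph{i.} In terms of the pair at $x$ with length $\sqrt t$, we have $S_t(x)=E_0(e^{-A_1};\tau>1)$. By Lemma \ref{disc}, we can fix $L$ and $h$, independent of $(\gamma,x,t)$, so that this differs by at most $\epsilon$ from
$$
S^\sharp=E_0\big(e^{-A^h_1};\ \tau^h>1,\ |Y_{jh}|\le L\ \text{for}\ j\le1/h\big).
$$
With $N=1/h$ and $\xi_0=0$, this is
$$
\int_{|\xi_1|,\dots,|\xi_N|\le L}\ \prod_{j=1}^N1_D(x+\sqrt t\,\xi_j)\,e^{-h\gamma tV(x+\sqrt t\,\xi_j)}\,p_h(\xi_j-\xi_{j-1})\,d\xi .
$$
By \eqref{bounded}, all the exponents, including those in $p_h$, are bounded for $(x,t)\in G_n$ and $|\xi_j|\le L$. So the integrand is subanalytic in $(\gamma,x,t,\xi)$, and $S^\sharp$ is constructible by (F2).

\noindent\emph{ii.} In terms of the pair at $x$ with length $\delta(x)$, we have $u_\lambda(x)=E_0e^{\lambda'\tau-A_\tau}$, where $\lambda'=\lambda\delta(x)^2\le n^2\kappa R^2\le C_n$. Let $\chi$ be continuous, equal to $1$ on $[0,b-1]$, linear on $[b-1,b]$, and equal to $0$ on $[b,\infty)$. Choose $p>1$ with $ps<1$. By H\"older's inequality,
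$$
0\le u_\lambda(x)-E_0\big(\chi(\tau)e^{\lambda'\tau-A_\tau}\big)\le u_{p\lambda}(x)^{1/p}P_0(\tau>b-1)^{1-1/p}.
$$
By \eqref{g}, $u_{p\lambda}\le1+g(ps)$. So Lemma \ref{disc}(i) lets us fix $b$ for which the right hand side is at most $\epsilon/2$. Put
$$
u^\sharp=E_0\big(\chi(\tau^h)\exp(\lambda'\tau^h-A^h_{\tau^h});\ |Y_{jh}|\le L\ \text{for}\ j\le b/h\big).
$$
The last two integrands are bounded by $e^{C_nb}$. While the path stays in $B(0,L)$, the function $t\mapsto\chi(t)e^{\lambda't-A_t}$ is Lipschitz, uniformly over the family. By parts (ii) and (iv) of Lemma \ref{disc}, we can therefore fix $L$ and then $h$ so that $|u_\lambda-u^\sharp|\le\epsilon$. Splitting according to the finitely many values of $\tau^h$ below $b$, we see as in (i) that $u^\sharp$ is an integral of a bounded subanalytic function over a bounded set. Hence it is constructible.
\end{proof}

\begin{lemma}\label{kappa}
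There are $c>0$ and $\theta'\in\mathbb Q$ such that $\kappa\sim\hat\kappa:=c\gamma^{\theta'}$.
\end{lemma}

\begin{proof}
Fix $b>0$ and let $\phi_b(\gamma)=\sup_DS_{bR^2}$. Given $\epsilon$, choose $n$ so that $S_t(x)\le\epsilon$ off $G_n$. Take $S^\sharp$ from Lemma \ref{approx}, and extend it by zero off $G_n$. Then $\phi_b$ is within $\epsilon$ of $\sup_xS^\sharp(\gamma,x,bR^2)$, which converges by (F3). So $\phi_b(\gamma)$ converges as $\gamma\to\infty$. By Lemmas \ref{semigroup} and \ref{kill}, its limit is positive, and
$$
0\le\kappa R^2+\frac1b\log\phi_b(\gamma)\le\frac1b\log\big(C(1+b)^{d/2}\big).
$$
The right hand side thus bounds the difference between the upper and lower limits of $\kappa R^2$. Letting $b\to\infty$, we see that $\kappa R^2$ converges. The limit is positive by Lemma \ref{kill}. Now apply (F1) to $R$.
\end{proof}

\begin{lemma}\label{UW}
For each $s\in[0,1)$, the functions $W(s\hat\kappa)$ and $U(s\hat\kappa)$ are power-logarithmic.
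\end{lemma}

\begin{proof}
The function $\lambda=s\hat\kappa$ is subanalytic, and $\lambda\le\frac{1+s}2\kappa$ for large $\gamma$. On $G_n$ we have $\lambda t\le C_n$, so $e^{\lambda t}$ is subanalytic there. By (F2), the functions
$$
W^\sharp(\gamma)=\iint_{G_n}e^{\lambda t}S^\sharp\rho\,dx\,dt,\qquad U^\sharp(\gamma)=\int_{\Gamma_n}u^\sharp\rho\,dx
$$
are constructible. By Lemmas \ref{loc}, \ref{lam} and \ref{approx},
$$
|W^\sharp-W(\lambda)|\le(\omega_n+C_n\epsilon)W(\lambda),\qquad|U^\sharp-U(\lambda)|\le(\omega_n+C_n\epsilon)U(\lambda).
$$
Choose first $n$ large and then $\epsilon$ small, and apply Lemma \ref{closure}.
\end{proof}

We can now prove parts (i) and (ii) of the theorem. By Lemma \ref{UW}, $\Lambda=U(0)/W(0)$ is power-logarithmic. By Lemma \ref{kappa}, $\Lambda/\kappa$ therefore has a limit in $[0,\infty]$. It remains to establish the conclusions in (a), (b) and (c), since each of them implies (i). Recall that nonnegative random variables converge in law if their moment generating functions converge to finite limits on some interval $[0,s)$ with $s>0$.

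Suppose that $\Lambda/\kappa\to0$, and fix $s>0$. By \eqref{compare}, $\lambda W(\lambda)/U(\lambda)\to s$ for $\lambda=s\Lambda$. Lemma \ref{renewal} shows that eventually $\lambda_0\ge s\Lambda$ if $s<1$, and $\lambda_0\le s\Lambda$ if $s>1$. For $s<1$, \eqref{mgf} gives $E^\gamma_\mu e^{s\Lambda\tau_D}\to1/(1-s)$. This proves (a).

Suppose that $\Lambda/\kappa\to\infty$, and fix $s<1$. By \eqref{compare}, $\lambda W(\lambda)/U(\lambda)\to0$ for $\lambda=s\kappa$. So eventually $s\kappa\le\lambda_0\le\kappa$. Also $E^\gamma_\mu(\lambda_0\tau_D)\le\kappa/\Lambda\to0$. This proves (c).

Finally, suppose that the limit is positive and finite. For $s\in[0,1)$, let
$$
f_\gamma(s)=\frac{s\hat\kappa W(s\hat\kappa)-U(s\hat\kappa)}{U(0)}
=s\,\frac{\hat\kappa}\Lambda\,\frac{W(s\hat\kappa)}{W(0)}-\frac{U(s\hat\kappa)}{U(0)} .
$$
The ratios on the right are power-logarithmic by Lemma \ref{UW}, and they are bounded by \eqref{compare}. Hence they converge, and $f_\gamma$ converges pointwise on $[0,1)$ to a finite function $f$. By Lemma \ref{renewal} $f$ is convex, and $f(0)=-1$. Consequently there is an $s_*\in(0,1]$ such that $f<0$ on $[0,s_*)$ and $f>0$ on $(s_*,1)$. Lemma \ref{renewal} now gives $\lambda_0/\hat\kappa\to s_*$. (When $s_*=1$, the upper bound is $\lambda_0\le\kappa$.) By \eqref{mgf}, $E^\gamma_\mu e^{s\hat\kappa\tau_D}$ has a finite limit for $0\le s<s_*$. This proves (b).

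We turn to part (iii). It suffices to show that $E^\gamma_\mu\varphi(X(\tau_D))$ converges for every polynomial $\varphi$ which is positive on $\bar D$. The exit occurs in the first round that does not end in a jump, so
$$
E^\gamma_\mu\varphi(X(\tau_D))=\frac1{U(0)}\int_DE_x\big(\varphi(Y_\tau)e^{-A_\tau}\big)\mu(dx).
$$
On $\Gamma_n$ we have $\delta\le nR\to0$. By Lemma \ref{disc}(i), $E_x|\varphi(Y_\tau)-\varphi(x)|\to0$ uniformly on $\Gamma_n$. By Lemma \ref{loc} and \eqref{tails}, the expression above therefore equals $U(0)^{-1}\int_D\varphi u_0\,d\mu+o(1)$. The density $\varphi\rho$, once normalized, satisfies (H2) and (H3), and $u_0$ does not depend on $\mu$. So $\int_D\varphi u_0\,d\mu$ is power-logarithmic by Lemma \ref{UW}. Its ratio to $U(0)$ is bounded, and hence converges. \hfill$\square$

\section{Proof of Theorem \ref{explicit}}

By Taylor's theorem, $M(x,s)\ge cs^m$ on $\bar D$ for $s\le1$. Within distance $Cs$ of a point where the order $m$ is attained, $D$ contains a ball of radius $s$ on which $V\le Cs^m$. Hence
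\begin{equation}\label{Rm}
R\asymp\gamma^{-1/(m+2)},\qquad\kappa\asymp\gamma^{2/(m+2)} .
\end{equation}
We write $\mathbf n(y)$ for the inward unit normal at $y\in\partial D$.

\medskip
\noindent\emph{Proof of (i).} If $m=0$, then $\ell\asymp\gamma^{-1/2}$, and \eqref{ord} gives $\lambda_0\asymp\gamma^{1/2}$. If $m\ge2$, then $\lambda_0\le\kappa=O(\gamma^{1/2})$.

Let $m=1$. Then $Z\subset\partial D$, and on $Z$ the gradient of $V$ is a positive multiple of $\mathbf n$. Thus, uniformly for small $s$, we have $V(y+s\mathbf n(y))\asymp V(y)+s$ on $\partial D$ and $M(x,s)\asymp V(x)+s$ on $\bar D$. With $\eta=\gamma^{-1/3}$, it follows that $\ell^{-2}\asymp\gamma(V+\eta)$. In particular $\ell\le C\eta$, and $\ell$ changes by a bounded factor over distances $C\eta$. Also $r\asymp\ell$ where $\delta\ge\eta$. Integrating along normals, we obtain
$$
\mu(\Gamma)\asymp\gamma^{-\frac12}\int_{\partial D}\frac{d\sigma}{\sqrt{V+\eta}},\qquad
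I\asymp\gamma^{-1}\int_{\partial D}\log\Big(2+\frac1{V+\eta}\Big)d\sigma .
$$
If $V$ vanishes on a component of $\partial D$, then \eqref{ord} gives $\lambda_0\asymp\gamma^{2/3}/\log\gamma$. Otherwise $V^{-\alpha}\in L^1(\sigma)$ for some $\alpha\in(0,\frac12)$, because $V$ is analytic on $\partial D$. Then $I\asymp\gamma^{-1}$, and
\begin{equation}\label{simple}
\lambda_0\asymp\gamma^{\frac12}\int_{\partial D}\frac{d\sigma}{\sqrt{V+\gamma^{-1/3}}}=O\big(\gamma^{(2-\alpha)/3}\big).
\end{equation}
Part (i) follows by monotone convergence.

\medskip
For (ii) and (iii) we assume that $V>0$ on $\partial D$, and we evaluate $U$, $\kappa$ and $W$ in turn. Below, $\lambda=\lambda(\gamma)$ satisfies $\lambda=o(\gamma)$ and $0\le\lambda\le s'\kappa$ for some $s'<1$.

For $y\in\partial D$ and $b>0$, rescale by $\gamma^{-1/2}$ about the point $x=y+b\gamma^{-1/2}\mathbf n(y)$. The domain converges to a half-space, the potential to $V(y)$, and $\lambda$ to $0$. The integrands are uniformly integrable, since $u_{p\lambda}$ is bounded for some $p>1$ by \eqref{g}. So $u_\lambda(x)\to e^{-b\sqrt{2V(y)}}$, boundedly. For large $\gamma$ we have $\Gamma_n\subset\{\delta\le Cn\gamma^{-1/2}\}$. Integrating in $b$ and $y$ and using \eqref{tails}, we get
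\begin{equation}\label{Ulim}
\gamma^{\frac12}U(\lambda)\to\Theta .
\end{equation}

Next suppose that $Z\ne\emptyset$. Let $j=2$ in (ii) and $j=m$ in (iii), and put $\varepsilon=\gamma^{-1/(j+2)}$. For $z\in Z$, let $P_z$ be the Taylor term of degree $j$ of $V$ at $z$. Let $\kappa_z$ be the bottom of the spectrum of $-\frac12\Delta+P_z$ on $\R^d$. For $j=2$ this is $\frac12\tr\sqrt{\nabla^2V(z)}$. We claim that
\begin{equation}\label{klim}
\varepsilon^2\kappa\to\kappa_*:=\min_{z\in Z}\kappa_z .
\end{equation}
Test functions of the form $\psi((x-z)/\varepsilon)$ give the upper bound. For the lower bound, pass to a sequence along which $\varepsilon^2\kappa\to\kappa'$, and fix $b$. By Lemma \ref{semigroup} there are points $x_\gamma$ with $S_{b\varepsilon^2}(x_\gamma)\ge\frac12e^{-b\varepsilon^2\kappa}$. By Lemma \ref{loc}, $(x_\gamma,b\varepsilon^2)\in G_n$ for a fixed $n$. By \eqref{bounded}, the potentials $\varepsilon^{-j}V(x_\gamma+\varepsilon\xi)$ are then locally uniformly bounded. So along a subsequence $x_\gamma\to z\in Z$, and by Taylor's theorem the potentials converge locally uniformly to a polynomial $Q\ge0$. In (ii), $Q$ has degree at most two and quadratic part $P_z$, so it is a translate of $P_z$ plus a nonnegative constant. In (iii), $|x_\gamma-z|=O(\varepsilon)$, so $Q$ is a translate of $P$. In both cases Lemma \ref{semigroup}, applied to $P_z$, gives
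$$
\tfrac12e^{-b\kappa'}\le E_0\exp\Big(-\int_0^bQ(Y_t)dt\Big)\le C(1+b)^{d/2}e^{-b\kappa_*}.
$$
Letting $b\to\infty$ proves \eqref{klim}.

To evaluate $W$, note that by \eqref{bounded} the set $G_n$ is contained in
$$
K_n=\{(x,t):t\le C_nR^2,\ \gamma tV(x)\le C_n\},
$$
where we may assume that $C_n\to\infty$. The function $e^{\lambda t}S_t$ is bounded, and by \eqref{tails},
\begin{equation}\label{Kn}
(1-\omega_n)W(\lambda)\le\iint_{K_n}e^{\lambda t}S_t\,dt\,d\mu\le W(\lambda).
\end{equation}

\noindent\emph{Proof of (ii).} Substitute $t=b/\gamma$. Then $e^{\lambda t}S_t(x)\to e^{-bV(x)}$ pointwise, so Fatou's lemma gives $\liminf\gamma W(\lambda)\ge\int V^{-1}d\mu$. If this integral is finite, then the set $\{bV(x)\le C_n\}$ has finite $\mu\otimes db$ measure. Bounded convergence and \eqref{Kn} then give the matching upper bound. Hence $\gamma W(\lambda)\to\int V^{-1}d\mu\in(0,\infty]$.

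We have $\gamma^{-1/2}\kappa\to\kappa_*$, where we set $\kappa_*=\infty$ if $Z=\emptyset$. For $0<s<\kappa_*$ and $\lambda=s\gamma^{1/2}$, we obtain from \eqref{Ulim} that
$$
\gamma^{\frac12}\big(\lambda W(\lambda)-U(\lambda)\big)\to s\int_DV^{-1}d\mu-\Theta .
$$
Now \eqref{corrected} follows from Lemma \ref{renewal}.

\medskip
\noindent\emph{Proof of (iii).} Here $V(x)\asymp|x-z|^m$ and $R\asymp\varepsilon$. Suppose first that $d<m$. Let $\lambda=s\varepsilon^{-2}$ with $0\le s<\kappa_P$, and substitute $x=z+\varepsilon y$ and $t=b\varepsilon^2$. Then $e^{\lambda t}S_t(x)\to e^{sb}(e^{-bH_P}1)(y)$ pointwise. The set $K_n$ is mapped into a fixed set $\{b(1+|y|^m)\le C_n'\}$, which has finite measure. As in (ii), we conclude that
$$
\varepsilon^{-d-2}W(s\varepsilon^{-2})\to\rho(z)w(s)<\infty .
$$
In particular, $\Lambda/\kappa\asymp\varepsilon^{(m+2)/2-d}$.

If $2d<m+2$, then $d<m$ and we are in case (a) of Theorem \ref{main}. So $\lambda_0\sim U(0)/W(0)$, which is the first formula.

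If $2d=m+2$ and $m>2$, then $d<m$ and $\gamma^{-1/2}=\varepsilon^d$. So $\gamma^{1/2}(\lambda W(\lambda)-U(\lambda))\to\rho(z)sw(s)-\Theta$. The function $sw(s)$ is continuous and strictly increasing. If $\psi$ is the ground state of $H_P$ with $\max\psi=1$, then $w(s)\ge(\kappa_P-s)^{-1}\int\psi\,dy$, which tends to $\infty$ as $s\uparrow\kappa_P$. So the root $s_0$ exists and is unique, and Lemma \ref{renewal} gives the third formula.

If $2d>m+2$ and $m>2$, then
$$
I\le C\int_D\min\big(\varepsilon^2,\gamma^{-1}|x-z|^{-m}\big)dx\le C(\varepsilon^{d+2}+\gamma^{-1}\log\gamma)=o(\varepsilon^2\gamma^{-\frac12}).
$$
We are in case (c), and \eqref{klim} gives the fourth formula.

Finally, let $d=m=2$ and put $L=(\log\gamma)^{1/4}$. The parts of $K_n$ where $|x-z|\le L\varepsilon$ or $|x-z|\ge\delta(z)/2$ have measure $O(L^2/\gamma)$. In the remaining annulus, the length $(\gamma V(x))^{-1/2}$ is at most $C|x-z|/L^2$, so $V$ is asymptotically constant on that length. Hence $S_t(x)\to e^{-b}$ for $t=b/(\gamma V(x))$, uniformly over the annulus and over $b\le C_n$. Using \eqref{Kn} and letting $n\to\infty$, we find that
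$$
W(0)\sim\frac1\gamma\int_{L\varepsilon<|x-z|<\delta(z)/2}\frac{d\mu}V\sim\frac{\pi\rho(z)}{\sqrt{\det\nabla^2V(z)}}\,\frac{\log\gamma}\gamma .
$$
We are in case (a), and the second formula follows. \hfill$\square$

\section{Examples and an Open Problem}

In this section $D$ is the unit ball and $\mu$ is uniform. We first show that rational powers and logarithms really occur in \eqref{plog}. Let $d\ge2$ and
$$
V=1-|x|^2+(x_1^2+\dots+x_{d-1}^2)^j,\qquad j>d-1 .
$$
The zeros of $V$ in $\bar D$ are the two poles, and they are simple. By \eqref{simple} and Theorem \ref{main},
$$
\lambda_0(\gamma)\sim c\,\gamma^{\frac23-\frac{d-1}{6j}} .
$$
As $d$ and $j$ vary, the exponent takes every rational value in $(\frac12,\frac23)$. Next let
$$
V=1-|x|^2+(x_1\cdots x_k)^2,\qquad1\le k\le d-1 .
$$
Again $m=1$, and the zero set consists of $k$ great spheres which cross normally. The integral in \eqref{simple} has order $(\log\gamma)^k$, so
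$$
\lambda_0(\gamma)\sim c\,\gamma^{\frac12}(\log\gamma)^k .
$$

We now show that analyticity cannot be weakened to smoothness. Let $d=2$ and $V=x_2^2+e^{-1/x_1^2}$. This function is $C^\infty$, and its only zero has order two, so (H2) holds by Lemma \ref{adm}. Since $|\nabla V|^2\le CV$, we have $M(x,s)\asymp V(x)+s^2$ for small $s$, and so $\ell^{-2}\asymp\gamma(V+\gamma^{-1/2})$. Thus $R^{-2}\asymp\gamma^{1/2}$ and $\mu(\Gamma)\asymp\gamma^{-1/2}$. Integrating first in $x_2$, we get
$$
I\asymp\frac1\gamma\int_0^{1/2}\frac{dx_1}{\sqrt{e^{-1/x_1^2}+\gamma^{-1/2}}}\asymp\gamma^{-\frac34}(\log\gamma)^{-\frac12}.
$$
Indeed, the integrand is comparable to $\gamma^{1/4}$ for $x_1^2\le2/\log\gamma$, is at most $\gamma^{1/4}$ everywhere, and is at most $\gamma^{1/8}$ for $x_1^2\ge4/\log\gamma$. Proposition \ref{order} gives
$$
\lambda_0(\gamma)\asymp\gamma^{\frac14}(\log\gamma)^{\frac12},
$$
which is incompatible with \eqref{plog}.

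One natural question is left open. Does the quasi-stationary distribution, which is proportional to $\mu(-\frac12\Delta+\gamma V-\lambda_0)^{-1}$, converge weakly for all analytic data? When $\lambda_0\sim\kappa$, the resolvent is evaluated near its first pole. If several zeros of $V$ then trap the particle equally well to leading order, the division of mass among them depends on lower order terms. Our approximation controls only the leading order and does not detect them.

\begin{thebibliography}{99}

\bibitem{AP} N. Arcusin and R. G. Pinsky, \emph{Asymptotic behavior of the principal eigenvalue for a class of non-local elliptic operators related to Brownian motion with spatially dependent random jumps}, Commun. Contemp. Math. \textbf{13} (2011), 1077--1093.

\bibitem{BJT} F. Baudoin, J. Junn\'e and D. Tewodrose, \emph{Asymptotic mean value Laplacian on equiregular sub-Riemannian manifolds}, arXiv:2609.02710.

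\bibitem{BA} I. Ben-Ari, \emph{Principal eigenvalue for Brownian motion on a bounded interval with degenerate instantaneous jumps}, Electron. J. Probab. \textbf{17} (2012), no. 87, 1--13.

\bibitem{BL} M. Boyarchenko and S. Levendorskii, \emph{Beyond the classical Weyl and Colin de Verdi\`ere's formulas for Schr\"odinger operators with polynomial magnetic and electric fields}, arXiv:math/0406071.

\bibitem{CM} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. \textbf{156} (2011), 311--348.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

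\bibitem{D86} L. van den Dries, \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results}, Bull. Amer. Math. Soc. \textbf{15} (1986), 189--193.

\bibitem{DM94} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem{DM96} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{EMS} M. R. Evans, S. N. Majumdar and G. Schehr, \emph{Stochastic resetting and applications}, J. Phys. A \textbf{53} (2020), 193001.

\bibitem{F} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem{Me} A. Melin, \emph{Lower bounds for pseudo-differential operators}, Ark. Mat. \textbf{9} (1971), 117--140.

\bibitem{P09} R. G. Pinsky, \emph{Spectral analysis of a class of nonlocal elliptic operators related to Brownian motion with random jumps}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5041--5060.

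\bibitem{P11} R. G. Pinsky, \emph{Asymptotics for exit problem and principal eigenvalue for a class of non-local elliptic operators related to diffusion processes with random jumps and vanishing diffusion}, arXiv:1105.3614.

\bibitem{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier \textbf{45} (1995), 513--546.

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
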